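\documentclass[a4paper,oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\sE}{\mathcal E}
\newcommand{\sA}{\mathcal A}
\newcommand{\intd}{\,\mathrm d}

\title[Optimal eigenvalues on closed wires]{Circles, ovals, and polygons\\ as maximizers of eigenvalues on closed wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The curvature $\kappa$ of a thin closed wire acts on a quantum particle as an attractive potential. We maximize the eigenvalues of the resulting operator $-\partial_s^2-a\kappa^2$, $a>0$, among closed curves of given length in $\RR^n$. For $a=1$, Harrell and Loss showed that the circle uniquely maximizes the second eigenvalue. We prove this for every $a>0$. To this end, we read the potential energy of a trial function as the bending energy of a heterogeneous elastic wire and apply a second order comparison argument to its inclination angle. We also determine the supremum of every higher eigenvalue, together with all maximizers. Depending on the index and the coupling, it is attained by the circle alone, attained by an explicit family of ovals, or approached by curves degenerating to a regular polygon.
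\end{abstract}

\maketitle

\section{Introduction}

A quantum particle confined to a thin wire feels the shape of the wire through an attractive potential proportional to the squared curvature \cite{DE}. A potential of the same form enters the stability analysis of curved interfaces between two phases \cite{AF}. In both settings, one would like to know how the spectrum depends on the geometry and which shapes are extremal.

Let $\TT=\RR/2\pi\ZZ$ and fix $n\geq2$. By a \emph{closed curve} we mean a map $\gamma\in W^{2,2}(\TT;\RR^n)$ with $|\partial_s\gamma|=1$. Self-intersections are allowed. We write $T=\partial_s\gamma$ for the tangent and $\kappa=|\partial_sT|$ for the curvature. For a coupling constant $a>0$, let
\[
\lambda_1(\gamma,a)\leq\lambda_2(\gamma,a)\leq\lambda_3(\gamma,a)\leq\dots
\]
be the eigenvalues, repeated according to multiplicity, of the operator
\begin{equation}\label{eq:H}
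-\partial_s^2-a\kappa^2\quad\text{in }L^2(\TT).
\end{equation}
Thin wires correspond to $a=\frac14$ and interfaces to $a=1$. Prescribing the length $2\pi$ is no restriction, since a dilation to length $L$ multiplies all eigenvalues by $4\pi^2/L^2$. The unit circle, traversed once, is called \emph{the circle} below. Its eigenvalues are $\lfloor j/2\rfloor^2-a$. Our subject is the shape optimization problem
\begin{equation}\label{eq:Lambda}
\Lambda_j(a):=\sup\{\lambda_j(\gamma,a):\gamma\text{ is a closed curve}\}.
\end{equation}

For a fixed trial function $u$, the curve enters the quadratic form of \eqref{eq:H} only through
\begin{equation}\label{eq:E}
\sE_\beta(\gamma):=\int_\TT\beta\kappa^2\intd s,\qquad\beta=|u|^2.
\end{equation}
Up to a factor, this is the bending energy of a heterogeneous elastic wire with stiffness $\beta$, as in \cite{BJSS,DLR,DJLR}, with the material distribution frozen. We use the idea on which Dall'Acqua, Jankowiak, Langer, and Rupp base their study of such wires \cite{DJLR}. If a planar curve is described by its inclination angle $\theta$, so that $T=(\cos\theta,\sin\theta)$, then
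\begin{equation}\label{eq:angle}
\sE_\beta(\gamma)=\int_0^{2\pi}\beta\,(\partial_s\theta)^2\intd s,
\qquad\int_0^{2\pi}e^{i\theta}\intd s=0.
\end{equation}
The equilibrium equation for $\theta$ is of second order, and closedness contributes only terms of order zero. Comparison principles, which fail for the fourth order equation for $\gamma$, thus become available. In \cite{DJLR} they control the sign of the curvature along a gradient flow. Here they identify a global minimizer of \eqref{eq:E}.

\subsection{Previous work}

The constant trial function and Fenchel's theorem show that $\Lambda_1(a)=-a$, with the circle as the only maximizer, see \cite{DE} and \cite[Section IV]{EHL}. The second eigenvalue is harder. Alikakos and Fusco conjectured that it is negative for $a=1$ unless the curve is a circle. After partial results by Papanicolaou \cite{Pap}, this was proved in \cite{HL}. For planar curves, the statement reads as follows.

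\begin{thm}[Harrell--Loss]\label{thm:HL}
Every smooth closed planar curve satisfies $\lambda_2(\gamma,1)\leq0$, with equality only for the circle.
\end{thm}

The value $a=1$ is special, since the components of the normal then provide natural trial functions. For other values, Theorem \ref{thm:HL} and monotonicity give only $\lambda_2\leq0$ if $a>1$ and $\lambda_2\leq 1$ if $a<1$, whereas the circle has $\lambda_2=1-a$. In dimension two and higher, conformal methods allow for more general potentials \cite{Har,EI}. They rely on the conformal invariance of an energy which has no counterpart for curves.

The family $-\partial_s^2+g\kappa^2$ with arbitrary $g\in\RR$ was introduced by Exner, Harrell, and Loss \cite{EHL} as a generalization of the model in \cite{HL}. Benguria and Loss \cite[Section 3, Remark (iii)]{BL} list two ranges as open, namely $\frac14<g\leq1$, and $g<0$ with $g\neq-1$. Their sentence is phrased for the lowest eigenvalue. However, the same remark records that this eigenvalue is maximized by the circle for all $g<0$, and the excluded value is that of Theorem \ref{thm:HL}. We therefore read the second range as the question about $\lambda_2$. The first range contains the ovals conjecture, which was recently proved by Suragan \cite{Sur}. For repulsive potentials, see also \cite{Fre}. To our knowledge, neither $\Lambda_2(a)$ for $a\neq1$ nor the higher suprema in \eqref{eq:Lambda} have been determined before.

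\subsection{Main results and structure of the article}

We solve \eqref{eq:Lambda} for all $j\geq2$, all $a>0$, and all $n\geq 2$. The first result settles the second of the two ranges above.

\begin{thm}[The second eigenvalue]\label{thm:second}
For every $a>0$ and every closed curve $\gamma$ in $\RR^n$,
\[
\lambda_2(\gamma,a)\leq1-a.
\]
Equality holds if and only if $\gamma$ is the circle.
\end{thm}

The proof in Section \ref{sec:second} uses the trial functions $e^{is}-b$ with $b\in\mathbb C$. Their squared moduli are trigonometric polynomials of degree at most one. In Section \ref{sec:static}, we show that these are exactly the stiffness profiles for which a closed wire prefers to be round.

\begin{thm}[Round heterogeneous wires]\label{thm:wire}
Let $\beta\in C(\TT)$ with $\beta\geq0$ and $\beta\not\equiv0$. The circle minimizes $\sE_\beta$ among closed curves in $\RR^n$ if and only if $\beta\in\operatorname{span}\{1,\cos s,\sin s\}$. In this case,
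\[
\int_\TT\beta\kappa^2\intd s\geq\int_\TT\beta\intd s
\]
for every closed curve, with equality only for the circle.
\end{thm}

In particular, the classical bound $\int_\TT\kappa^2\intd s\geq2\pi$ improves to
\[
\int_\TT\kappa^2\intd s\geq2\pi+\Big|\int_\TT\kappa^2e^{is}\intd s\Big|.
\]

Section \ref{sec:higher} treats the higher eigenvalues. Here the circle competes with polygons. A corner can be rounded off in such a way that it binds just one state and acts as a Dirichlet condition on all others.

\begin{thm}[Higher eigenvalues]\label{thm:higher}
Let $j\geq3$ and $a>0$. Then
\[
\Lambda_j(a)=\max\Big\{\Big\lfloor\frac j2\Big\rfloor^2-a,\ \frac{(j-1)^2}4\Big\}.
\]
Moreover, the following holds.
\begin{enumerate}[(i)]
\item If $j=2k$ and $a<k-\frac14$, the circle is the only maximizer.
\item If $j=2k$ and $a=k-\frac14$, the maximizers are exactly the convex planar curves with
\[
\kappa(s)=\frac{\sqrt{1-r^2}}{1+r\cos\big((2k-1)(s-s_0)\big)},\qquad0\leq r<1,\quad s_0\in\RR.
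\]
\item In all other cases, there is no maximizer. The supremum is approached by smooth convex planar curves which converge uniformly to a regular $(j-1)$-gon.
\end{enumerate}
\end{thm}

A regular $2$-gon is a segment traversed twice. The curves in (ii) are analogues of the Benguria--Loss ovals, whose curvature has the same form with frequency $2$, see \cite{BL,Sur}. Theorems \ref{thm:second} and \ref{thm:higher} have the following consequence, which covers both physical values of $a$.

\begin{cor}
The circle maximizes all eigenvalues of even index simultaneously if and only if $a\leq\frac74$.
\end{cor}

Apart from standard facts on the min-max principle and Hardy's inequality, the only result we quote in the proofs is Fenchel's theorem \cite{Fen,Mil}: every closed curve in $\RR^n$ satisfies
\begin{equation}\label{eq:fenchel}
\int_\TT\kappa\intd s\geq2\pi,
\end{equation}
with equality if and only if it is a convex planar curve, traversed once. It is needed only for Theorem \ref{thm:higher}.

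\section{The static wire problem}\label{sec:static}

\subsection{The Euler--Lagrange equation}

A planar critical point of \eqref{eq:angle} satisfies
\begin{equation}\label{eq:EL}
\partial_s(\beta\,\partial_s\theta)+\ell_1\sin\theta-\ell_2\cos\theta=0
\end{equation}
with Lagrange multipliers $\ell_1,\ell_2\in\RR$, cf.\ \cite[Section 2.1]{DJLR}. For $\beta=1+\cos s$, the circle $\theta(s)=s$ solves \eqref{eq:EL} with $(\ell_1,\ell_2)=(1,0)$. This suggests studying the Lagrangian
\[
(1+\cos s)(\partial_s\theta)^2+2\cos\theta.
\]
Without a further condition, the circle does not minimize its integral, as $\theta\equiv\pi$ shows. However, we may rotate the curve so that $\theta=0$ at the stiffest point $s=0$. The problem then splits into one on $(-\pi,0)$ and one on $(0,\pi)$. On each half, the equation is of sublinear type, because $\sin\theta/\theta$ decreases on $(0,\pi)$.

To construct competitors, we use the observation from \cite[Section 3.6.1]{DJLR} that rotational symmetry implies closedness.

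\begin{lem}\label{lem:closed}
Let $m\geq2$ be an integer and let $\theta\colon\RR\to\RR$ be smooth with $\theta(s+\frac{2\pi}m)=\theta(s)+\frac{2\pi}m$. Then $\theta$ is the inclination angle of a closed planar curve. If $\partial_s\theta>0$, the curve is convex.
\end{lem}

\begin{proof}
The function $e^{i\theta}$ is $2\pi$-periodic. Shifting $s$ by $\frac{2\pi}m$ leaves its integral over $\TT$ unchanged and also multiplies it by $e^{2\pi i/m}\neq1$. Hence the integral vanishes. If $\partial_s\theta>0$, equality holds in \eqref{eq:fenchel}.
\end{proof}

\subsection{A comparison principle for the angle}

The next lemma rests on Picone's identity, used as in the uniqueness theory for sublinear equations of Brezis and Oswald \cite{BO}.

\begin{lem}\label{lem:half}
Let $\varphi\in W^{1,2}(0,\pi)$ with $\varphi(0)=0$ and $0\leq\varphi\leq\pi$. Then
\begin{equation}\label{eq:half}
\int_0^\pi\big((1+\cos s)(\partial_s\varphi)^2+2\cos\varphi\big)\intd s\geq\pi,
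\end{equation}
with equality only if $\varphi(s)=s$.
\end{lem}

\begin{proof}
Write $\beta=1+\cos s$. Since $\partial_s\beta=-\sin s$, we have almost everywhere
\[
\beta(\partial_s\varphi)^2=\beta\Big(\partial_s\varphi-\frac\varphi s\Big)^2+\partial_s\Big(\frac{\beta\varphi^2}s\Big)+\frac{\sin s}s\,\varphi^2.
\]
We drop the first term on the right, integrate over $(\delta,\pi)$, and let $\delta\to0$. The boundary term at $\pi$ vanishes as $\beta(\pi)=0$. The one at $\delta$ tends to zero as $\varphi(\delta)^2/\delta\leq\int_0^\delta(\partial_s\varphi)^2\intd s$. Thus the left hand side of \eqref{eq:half} is at least
\[
\int_0^\pi h_s(\varphi(s))\intd s,\qquad\text{where}\quad h_s(x):=\frac{\sin s}s\,x^2+2\cos x.
\]
For $s,x\in(0,\pi)$,
\[
h_s'(x)=2x\Big(\frac{\sin s}s-\frac{\sin x}x\Big)
\]
is negative if $x<s$ and positive if $x>s$. Hence $x=s$ is the only minimum point of $h_s$ in $[0,\pi]$. Since
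\[
\int_0^\pi h_s(s)\intd s=\int_0^\pi(s\sin s+2\cos s)\intd s=\pi,
\]
both claims follow.
\end{proof}

\subsection{Minimality of the circle}

In higher codimension, the role of the inclination angle is played by the accumulated curvature, cut off at $\pi$.

\begin{prop}\label{prop:degenerate}
For every closed curve $\gamma$ in $\RR^n$ and every $s_0\in\RR$,
\begin{equation}\label{eq:degenerate}
\int_\TT\big(1+\cos(s-s_0)\big)\kappa^2\intd s\geq2\pi,
\end{equation}
with equality if and only if $\gamma$ is the circle.
\end{prop}

\begin{proof}
After shifting the parameter, we may assume $s_0=0$. For $s\in[0,\pi]$, define
\[
\varphi_\pm(s):=\min\Big\{\pi,\int_0^s\kappa(\pm\sigma)\intd\sigma\Big\}.
\]
These functions are admissible in Lemma \ref{lem:half}, and $|\partial_s\varphi_\pm(s)|\leq\kappa(\pm s)$ almost everywhere. The distance from $T(0)$ to $T(\pm s)$ in the unit sphere is at most $\pi$. It is also at most the length of the arc of $T$ joining them. So it is at most $\varphi_\pm(s)$, which means that
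\begin{equation}\label{eq:cos}
\langle T(\pm s),T(0)\rangle\geq\cos\varphi_\pm(s).
\end{equation}
Lemma \ref{lem:half} now gives
\[
\int_0^\pi\big((1+\cos s)\kappa(\pm s)^2+2\langle T(\pm s),T(0)\rangle\big)\intd s\geq\pi.
\]
Adding the two inequalities and using $\int_\TT T\intd s=0$, we obtain \eqref{eq:degenerate}.

Suppose that equality holds. Then $\varphi_\pm(s)=s$, and \eqref{eq:cos} is an equality on $[0,\pi]$. In particular, $\kappa=1$ almost everywhere and $T(\pm\pi)=-T(0)$. So each of the maps $s\mapsto T(\pm s)$, $s\in[0,\pi]$, is a unit speed shortest path between antipodal points of the sphere. Consequently,
\[
T(\pm s)=T(0)\cos s+e_\pm\sin s,\qquad s\in[0,\pi],
\]
with unit vectors $e_\pm\perp T(0)$. Closedness yields $e_++e_-=0$, so $\gamma$ is the circle. Conversely, the circle gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wire}]
Let $\beta\in\operatorname{span}\{1,\cos s,\sin s\}$ be nonnegative and nontrivial. Then $\beta=b_0+b_1\cos(s-s_0)$ with $0\leq b_1\leq b_0$ and $b_0>0$. We write
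\[
\beta=\frac{b_0+b_1}2\big(1+\cos(s-s_0)\big)+\frac{b_0-b_1}2\big(1+\cos(s-s_0-\pi)\big).
\]
Both coefficients are nonnegative and the first is positive. By Proposition \ref{prop:degenerate}, we have $\sE_\beta(\gamma)\geq2\pi b_0=\int_\TT\beta\intd s$, with equality exactly for the circle.

Conversely, suppose that the circle minimizes $\sE_\beta$. For an integer $m\geq2$ and $c,t\in\RR$, the angle $\theta(s)=s+t\sin(ms+c)$ describes a closed curve by Lemma \ref{lem:closed}. Its energy $\int_\TT\beta\,(1+tm\cos(ms+c))^2\intd s$ is minimal at $t=0$. Hence $\int_\TT\beta\cos(ms+c)\intd s=0$, and all Fourier coefficients of $\beta$ of order at least two vanish.
\end{proof}

For constant $\beta$, Theorem \ref{thm:wire} is Wirtinger's inequality for $T$. There is no such linear proof of Proposition \ref{prop:degenerate}, as the following example shows. The constraint $|T|=1$, encoded by the angle, is essential.

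\begin{ex}
The function $v=\cos s+t\cos2s$ has mean zero, and
\[
\int_\TT\big((1+\cos s)(\partial_sv)^2-v^2\big)\intd s=\pi t(2+3t).
\]
This is negative for $-\frac23<t<0$.
\end{ex}

\section{The second eigenvalue}\label{sec:second}

\subsection{The min-max principle}\label{sec:minmax}

For $f\in L^2(\TT)$, consider the quadratic form
\[
Q_f(u):=\int_\TT\big((\partial_su)^2-f^2u^2\big)\intd s,\qquad u\in W^{1,2}(\TT).
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\TT)$. For every $\varepsilon>0$ there is $C_\varepsilon$ with
\begin{equation}\label{eq:sobolev}
\|u\|_\infty^2\leq\varepsilon\|\partial_su\|_2^2+C_\varepsilon\|u\|_2^2.
\end{equation}
Thus $Q_f$ is closed and bounded from below, and it has discrete spectrum $\lambda_1[f]\leq\lambda_2[f]\leq\dots$, given by
\begin{equation}\label{eq:minmax}
\lambda_j[f]=\min_{\dim X=j}\ \max_{u\in X\setminus\{0\}}\frac{Q_f(u)}{\|u\|_2^2}
=\max_{\operatorname{codim}Y\leq j-1}\ \inf_{u\in Y\setminus\{0\}}\frac{Q_f(u)}{\|u\|_2^2}.
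\end{equation}
Here $X$ and $Y$ are subspaces of $W^{1,2}(\TT)$. By definition, $\lambda_j(\gamma,a)=\lambda_j[\sqrt a\,\kappa]$.

An eigenfunction $\psi$ with eigenvalue $\lambda$ lies in $W^{2,1}(\TT)\subset C^1(\TT)$ and solves $\partial_s^2\psi+(\lambda+f^2)\psi=0$. By uniqueness for this equation, $\psi$ has finitely many zeros, and $\lambda$ has multiplicity at most two. Since $Q_f(|u|)=Q_f(u)$, the first eigenfunction can be chosen nonnegative.

\subsection{Optimality of the circle}

As in \cite{Wei,Her}, we translate a vector valued trial function to make it orthogonal to the ground state.

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $\psi\geq0$ be a first eigenfunction of \eqref{eq:H} and set
\[
u(s):=e^{is}-b,\qquad b:=\frac{\int_\TT e^{is}\psi\intd s}{\int_\TT\psi\intd s}.
\]
The real and imaginary parts of $u$ are orthogonal to $\psi$. Adding their Rayleigh inequalities gives
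\[
\lambda_2(\gamma,a)\int_\TT|u|^2\intd s\leq\int_\TT|\partial_su|^2\intd s-a\int_\TT|u|^2\kappa^2\intd s.
\]
Theorem \ref{thm:wire} applies to the stiffness $\beta=|u|^2=1+|b|^2-2\operatorname{Re}(\bar be^{is})$. So the last integral is at least $\int_\TT|u|^2\intd s=2\pi(1+|b|^2)$. As $|\partial_su|=1$, we conclude that
\[
\lambda_2(\gamma,a)\leq\frac1{1+|b|^2}-a\leq1-a.
\]
If $\lambda_2(\gamma,a)=1-a$, then equality holds in Theorem \ref{thm:wire}, so $\gamma$ is the circle. Conversely, the circle has $\lambda_2=1-a$.
\end{proof}

\section{Higher eigenvalues}\label{sec:higher}

\subsection{A relaxed problem}

For the upper bounds in Theorem \ref{thm:higher}, we retain of closedness only the inequality \eqref{eq:fenchel}. We then ask how much total curvature is compatible with a lower bound on an eigenvalue. Fix an integer $k\geq1$ and set $N:=2k-1$. For $\frac{N^2}4\leq E<k^2$, let
\[
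\sA_E:=\{f\in L^2(\TT):f\geq0,\ \lambda_{2k}[f]\geq E\}.
\]
This set contains the constant $\sqrt{k^2-E}$. For $0\leq r<1$, we also define
\begin{equation}\label{eq:kappar}
\kappa_r(s):=\frac{\sqrt{1-r^2}}{1+r\cos Ns},\qquad\text{so that}\quad\int_\TT\kappa_r\intd s=2\pi.
\end{equation}

\begin{prop}\label{prop:relaxed}
Let $\frac{N^2}4\leq E<k^2$. Every $f\in\sA_E$ satisfies
\begin{equation}\label{eq:relaxed}
\int_\TT f\intd s\leq2\pi\sqrt{k^2-E}.
\end{equation}
If equality holds, then $\lambda_{2k}[f]=E$ and $f=\sqrt{k^2-E}\,\kappa_r(\cdot-s_0)$ for some $s_0\in\RR$ and $r\in[0,1)$, where $r=0$ unless $E=\frac{N^2}4$.
\end{prop}

Extremal problems for the lowest eigenvalue under an integral constraint on a power of the potential are classical, see \cite{EK}. Our proof follows the scheme of \cite[Theorem 4]{EHL}, which concerns the lowest eigenvalue for repulsive potentials: a maximizer exists, it solves an explicit equation, and periodicity excludes nonconstant solutions. We begin with strict monotonicity.

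\begin{lem}\label{lem:monotone}
If $f\in L^2(\TT)\setminus\{0\}$ and $0\leq\tau<1$, then $\lambda_j[f]<\lambda_j[\tau f]$ for all $j\geq1$.
\end{lem}

\begin{proof}
Let $X$ be the span of the first $j$ eigenfunctions of $Q_{\tau f}$. For $u\in X$ with $\|u\|_2=1$,
\[
Q_f(u)=Q_{\tau f}(u)-(1-\tau^2)\int_\TT f^2u^2\intd s\leq\lambda_j[\tau f].
\]
Equality would make $u$ an eigenfunction of $Q_{\tau f}$ with $fu=0$. This is impossible, since eigenfunctions have finitely many zeros. The claim follows from \eqref{eq:minmax}.
\end{proof}

\subsection{Existence of maximizers}

\begin{lem}\label{lem:existence}
If $\frac{N^2}4<E<k^2$, the functional $f\mapsto\int_\TT f\intd s$ attains its maximum on $\sA_E$.
\end{lem}

\begin{proof}
\textit{Step 1: $\sA_E$ is bounded in $L^2(\TT)$.} Choose $\varepsilon=2\pi/M$ with an integer $M>3$ so large that
\[
\Big(\frac{N\pi}{2\pi-3\varepsilon}\Big)^2<E.
\]
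Let $f\in\sA_E$. Let $I\subset\TT$ be an arc of length $\varepsilon$ and $I'$ the concentric arc of length $3\varepsilon$. Divide $\TT\setminus I'$ into $N$ arcs of equal length. Let $u_1,\dots,u_N$ be the first Dirichlet eigenfunctions of $-\partial_s^2$ on these arcs, extended by zero. By the choice of $\varepsilon$, we have $Q_f(u_i)<E\|u_i\|_2^2$.

Let $u_0$ be the continuous function which equals one on $I$, vanishes outside $I'$, and is affine on both components of $I'\setminus I$. Then
\[
Q_f(u_0)\leq\frac2\varepsilon-\int_If^2\intd s.
\]
The $2k$ functions $u_0,\dots,u_N$ have supports with disjoint interiors. If $\int_If^2\intd s>2/\varepsilon$, using their span in \eqref{eq:minmax} gives $\lambda_{2k}[f]<E$, a contradiction. Covering $\TT$ by $M$ such arcs $I$, we find $\|f\|_2^2\leq2M/\varepsilon$.

\textit{Step 2: Passing to the limit.} By Step 1, there is a maximizing sequence $(f_i)$ which converges weakly in $L^2(\TT)$ to some $f\geq0$. In particular, $\int_\TT f_i\intd s\to\int_\TT f\intd s$. Suppose that $\lambda_{2k}[f]<E$, and let $X$ be the span of the first $2k$ eigenfunctions of $Q_f$. From $f_i^2\geq f^2+2f(f_i-f)$ we get
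\[
Q_{f_i}(u)\leq Q_f(u)+2\int_\TT(f-f_i)fu^2\intd s.
\]
The last term is a quadratic form on the finite dimensional space $X$ which tends to zero pointwise, hence uniformly on the unit sphere. Thus $\lambda_{2k}[f_i]<E$ for large $i$, a contradiction. So $f\in\sA_E$.
\end{proof}

\subsection{The Euler--Lagrange equation and smoothness}

The eigenvalue $\lambda_{2k}$ may be double and need not depend differentiably on $f$. We therefore work with one-sided variations and a separation argument, a device known from extremal eigenvalue problems on surfaces \cite{Nad}.

\begin{lem}\label{lem:variation}
Let $f\in\sA_E$ with $\lambda_{2k}[f]=E$, and let $X_E$ be the corresponding eigenspace. Suppose that $h\in L^1(\TT)$ satisfies $f^2+th\geq0$ for small $t>0$, and that
\begin{equation}\label{eq:negative}
\int_\TT h\psi^2\intd s<0\quad\text{for all }\psi\in X_E\setminus\{0\}.
\end{equation}
Then $f_t:=\sqrt{f^2+th}\in\sA_E$ for all sufficiently small $t>0$.
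\end{lem}

\begin{proof}
Let $Y'\subset W^{1,2}(\TT)$ consist of the functions which are $L^2$-orthogonal to all eigenfunctions of $Q_f$ with eigenvalue at most $E$. Fewer than $2k$ eigenvalues lie strictly below $E$, so $Y:=X_E\oplus Y'$ has codimension at most $2k-1$.

On $Y'$, the form $Q_f(w)-E\|w\|_2^2$ is bounded below by a positive multiple of $\|w\|_2^2$. By \eqref{eq:sobolev}, it is also bounded below by $\|w\|_\infty^2-C\|w\|_2^2$. Together with \eqref{eq:negative} and $\dim X_E\leq 2$, this gives $\delta>0$ such that
\[
Q_f(w)-E\|w\|_2^2\geq\delta\|w\|_\infty^2,\qquad-\int_\TT h\psi^2\intd s\geq\delta\|\psi\|_\infty^2
\]
for all $w\in Y'$ and $\psi\in X_E$. With $H:=\|h\|_1$ and $u=\psi+w$, it follows that
\begin{align*}
Q_{f_t}(u)-E\|u\|_2^2&=Q_f(w)-E\|w\|_2^2-t\int_\TT h(\psi+w)^2\intd s\\
&\geq\delta\|w\|_\infty^2+t\big(\delta\|\psi\|_\infty^2-2H\|\psi\|_\infty\|w\|_\infty-H\|w\|_\infty^2\big)\\
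&\geq\Big(\delta-tH-\frac{tH^2}\delta\Big)\|w\|_\infty^2.
\end{align*}
For small $t$ this is nonnegative on $Y$, so $\lambda_{2k}[f_t]\geq E$ by \eqref{eq:minmax}.
\end{proof}

\begin{lem}\label{lem:EL}
Let $\frac{N^2}4\leq E<k^2$ and suppose that $f$ maximizes $\int_\TT f\intd s$ on $\sA_E$. Then $\lambda_{2k}[f]=E$, and $f=1/W$ for a positive function $W\in C^3(\TT)$ satisfying
\begin{equation}\label{eq:W}
\partial_s^3W+4E\,\partial_sW=0.
\end{equation}
\end{lem}

\begin{proof}
If $t:=\lambda_{2k}[f]-E$ were positive, then $\sqrt{f^2+t}\in\sA_E$ would have a larger integral. So $\lambda_{2k}[f]=E$. Since $\sA_E$ contains a positive constant, $f\neq0$. Eigenfunctions have finitely many zeros, so $\psi\mapsto\int_\TT f^2\psi^2\intd s$ is positive definite on $X_E$.

\textit{Step 1: $f>0$ almost everywhere.} Let $Z:=\{f=0\}$. For large $C>0$, the function $h=\mathbf 1_Z-Cf^2$ satisfies the assumptions of Lemma \ref{lem:variation}. Maximality gives, for small $t>0$,
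\[
\int_\TT f\intd s\geq\int_\TT f_t\intd s=\sqrt{1-Ct}\int_\TT f\intd s+\sqrt t\,|Z|.
\]
This forces $|Z|=0$.

\textit{Step 2: $1/f$ is a sum of squares of eigenfunctions.} Let $K\subset L^1(\TT)$ be the convex hull of
\[
\Big\{f^2\psi^2:\psi\in X_E,\ \int_\TT f^2\psi^2\intd s=1\Big\}.
\]
This set is compact and lies in a finite dimensional space, so $K$ is compact as well. Suppose that $p:=f/\|f\|_1\notin K$. By the Hahn--Banach theorem, there are $\eta\in L^\infty(\TT)$ and $c\in\RR$ with
\[
\int_\TT\eta p\intd s>c>\int_\TT\eta q\intd s\quad\text{for all }q\in K.
\]
Both $p$ and the elements of $K$ have integral one. Replacing $\eta$ by $\eta-c$, we may thus assume $c=0$. Then Lemma \ref{lem:variation} applies to $h=\eta f^2$, and
\[
\int_\TT f_t\intd s=\int_\TT f\sqrt{1+t\eta}\intd s=\int_\TT f\intd s+\frac t2\int_\TT\eta f\intd s+O(t^2)
\]
contradicts maximality. Hence $p\in K$, that is, $f=f^2W$ for a finite sum $W=\sum_i\psi_i^2$ with $\psi_i\in X_E$. By Step 1, $fW=1$ almost everywhere.

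\textit{Step 3: The equation for $W$.} If $W(s_1)=0$, then all $\psi_i\in C^1(\TT)$ vanish at $s_1$. Thus $W(s)\leq C|s-s_1|^2$ near $s_1$, which contradicts $1/W\in L^2(\TT)$. So $W>0$, and $P:=E+f^2=E+W^{-2}$ is of class $C^1$. The functions $\psi_i$ solve $\partial_s^2\psi_i+P\psi_i=0$ and are therefore of class $C^3$. Differentiating $\psi_i^2$ three times and summing over $i$ gives
\[
\partial_s^3W+4P\,\partial_sW+2W\,\partial_sP=0.
\]
Since $4W^{-2}\partial_sW+2W\partial_s(W^{-2})=0$, this is \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relaxed}]
First let $E>\frac{N^2}4$, so that $N<2\sqrt E<N+1$. A maximizer $f$ exists by Lemma \ref{lem:existence}. As $2\sqrt E\notin\ZZ$, all $2\pi$-periodic solutions of \eqref{eq:W} are constant. By Lemma \ref{lem:EL}, every maximizer is thus a constant with $E=\lambda_{2k}[f]=k^2-f^2$. This proves the proposition for these $E$.

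Now let $E=\frac{N^2}4$ and $f\in\sA_E\setminus\{0\}$. For $0<\tau<1$, Lemma \ref{lem:monotone} shows that $\tau f\in\sA_{E'}$ for some $E'\in(E,k^2)$. By the first part,
\[
\tau\int_\TT f\intd s\leq2\pi\sqrt{k^2-E'}\leq2\pi\sqrt{k^2-E},
\]
and $\tau\to1$ gives \eqref{eq:relaxed}. If equality holds, then $f$ is a maximizer and Lemma \ref{lem:EL} applies. The positive solutions of \eqref{eq:W} are now the positive multiples of $1+r\cos(N(s-s_0))$ with $0\leq r<1$. So $f$ is a multiple of $\kappa_r(\cdot-s_0)$, and equality in \eqref{eq:relaxed} determines the factor.
\end{proof}

\subsection{Rotationally symmetric curves}

The two families below show that the resulting bounds are sharp among closed curves. Both close up by Lemma \ref{lem:closed}.

\begin{ex}[Ovals]\label{ex:ovals}
Let $k\geq2$, $N=2k-1$, and $a_k:=k^2-\frac{N^2}4=k-\frac14$. For $0\leq r<1$, let $\theta(s):=\int_0^s\kappa_r\intd\sigma$. By \eqref{eq:kappar}, we have $\theta(s+\frac{2\pi}N)=\theta(s)+\frac{2\pi}N$, so $\theta$ describes a closed convex curve $\gamma_r$. We claim that
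\[
\lambda_{2k}(\gamma_r,a_k)=\frac{N^2}4.
\]
Set $W:=1/\kappa_r$ and $\rho:=\sqrt W$. Then $W=A+B\cos Ns$ with $A^2-B^2=1$. Hence
\[
\rho^3\partial_s^2\rho=\frac12W\partial_s^2W-\frac14(\partial_sW)^2=\frac{N^2}4(1-W^2),
\]
that is, $\partial_s^2\rho=\frac{N^2}4(\kappa_r^2-1)\rho$. Since $\rho^2\partial_s\theta=1$, the $2\pi$-periodic function $\psi:=\rho e^{ik\theta}$ satisfies
\[
-\partial_s^2\psi=\big(k^2\kappa_r^2\rho-\partial_s^2\rho\big)e^{ik\theta}=a_k\kappa_r^2\psi+\frac{N^2}4\psi.
\]
Its real and imaginary parts are linearly independent. So $\frac{N^2}4$ is an eigenvalue of multiplicity exactly two for every $r$. All eigenvalues depend continuously on $r$ by \eqref{eq:minmax}. Therefore the number of eigenvalues below $\frac{N^2}4$ is locally constant in $r\in[0,1)$. It equals $2k-1$ for the circle $r=0$, and the claim follows.
\end{ex}

\begin{ex}[Rounded polygons]\label{ex:polygons}
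Let $m\geq2$ be an integer and $a>0$. For $\varepsilon>0$, define
\[
\kappa^\varepsilon(s):=\frac{c_\varepsilon}{\sqrt{\sin^2(ms/2)+\varepsilon^2}},
\]
where $c_\varepsilon>0$ is chosen such that $\int_\TT\kappa^\varepsilon\intd s=2\pi$. Since $1/|\sin(ms/2)|$ is not integrable, $c_\varepsilon\to0$ as $\varepsilon\to0$. By Lemma \ref{lem:closed}, $\theta^\varepsilon(s):=\int_0^s\kappa^\varepsilon\intd\sigma$ describes a smooth closed convex curve $\gamma^\varepsilon$, which we start at the origin.

Let $S:=\frac{2\pi}m\ZZ$. Away from $S$, we have $\kappa^\varepsilon\to0$ locally uniformly, and by symmetry $\theta^\varepsilon(s)=s$ at the midpoints between consecutive points of $S$. By dominated convergence, $\gamma^\varepsilon$ thus converges uniformly to a regular $m$-gon.

Let $Y\subset W^{1,2}(\TT)$ be the subspace of functions vanishing on $S$. It has codimension $m$. With $d(s):=\operatorname{dist}(s,S)$, we have $|\sin(ms/2)|\geq md(s)/\pi$. For $u\in Y$, Hardy's inequality $\int_\TT u^2d^{-2}\intd s\leq4\|\partial_su\|_2^2$ gives
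\[
a\int_\TT(\kappa^\varepsilon)^2u^2\intd s\leq\frac{4\pi^2ac_\varepsilon^2}{m^2}\|\partial_su\|_2^2.
\]
Moreover, $\|\partial_su\|_2^2\geq\frac{m^2}4\|u\|_2^2$ on $Y$. For small $\varepsilon$, it follows from \eqref{eq:minmax} that
\begin{equation}\label{eq:polygon}
\lambda_{m+1}(\gamma^\varepsilon,a)\geq\frac{m^2}4-\pi^2ac_\varepsilon^2.
\end{equation}
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The circle and Example \ref{ex:polygons} with $m=j-1$ show that $\Lambda_j(a)$ is at least the stated maximum. They also provide the maximizer in (i) and the sequence in (iii). For the upper bound, let $\gamma$ be a closed curve.

If $j=2k+1$, Lemma \ref{lem:monotone} gives $\lambda_j(\gamma,a)<\lambda_j[0]=k^2=\frac{(j-1)^2}4$. This settles the odd indices.

Let $j=2k$ and $a\leq a_k=k-\frac14$. Then the stated maximum is $E:=k^2-a\in[\frac{N^2}4,k^2)$. Suppose that $\lambda_{2k}(\gamma,a)\geq E$, so that $\sqrt a\,\kappa\in\sA_E$. By \eqref{eq:fenchel} and \eqref{eq:relaxed},
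\[
2\pi\sqrt a\leq\int_\TT\sqrt a\,\kappa\intd s\leq2\pi\sqrt{k^2-E}=2\pi\sqrt a.
\]
Hence equality holds in both. It follows that $\gamma$ is planar and convex, that $\lambda_{2k}(\gamma,a)=E$, and that $\kappa=\kappa_r(\cdot-s_0)$, where $r=0$ unless $a=a_k$. This proves the upper bound and (i). Together with Example \ref{ex:ovals}, it also proves (ii).

Finally, if $j=2k$ and $a>a_k$, Lemma \ref{lem:monotone} and the previous case give
\[
\lambda_{2k}(\gamma,a)<\lambda_{2k}(\gamma,a_k)\leq\frac{(2k-1)^2}4.\qedhere
\]
\end{proof}

\begin{rem}
Proposition \ref{prop:relaxed} also holds for $k=1$ and gives a second proof of Theorem \ref{thm:second} for $a\leq\frac34$. For larger $a$, no argument based only on the total curvature can work. Indeed, the estimate \eqref{eq:polygon} remains valid for the function $\kappa^\varepsilon$ with $m=1$. It has integral $2\pi$, and for $a>\frac34$ we obtain
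\[
\liminf_{\varepsilon\to0}\lambda_2[\sqrt a\,\kappa^\varepsilon]\geq\frac14>1-a.
\]
By Theorem \ref{thm:second}, these functions are not curvatures of closed curves when $\varepsilon$ is small. Thus the second eigenvalue differs from the higher ones because there is no polygon with a single corner, and Proposition \ref{prop:degenerate} is the quantitative form of this obstruction.
\end{rem}

\end{document}
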